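\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathit{Id}}
\newcommand{\id}{\mathit{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\detr}{{\det}^{r}_{\NN(G)}}
\newcommand{\Bur}{\overline{\mathcal{B}}^{(2)}}

\begin{document}

\title{$L^2$-Burau maps and torsion relative to the braid axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10; 57Q10; 20F36}
\keywords{Closed braid, $L^2$-Burau map, $L^2$-Alexander torsion, elementary collapse.}

\begin{abstract}
A theorem of Ben Aribi and Conway expresses the $L^2$-Alexander torsion of a closed braid in terms of a reduced $L^2$-Burau map. We give a short proof by computing the torsion of the link exterior relative to the braid axis. The argument makes no distinction between split and non-split links, and it uses no structure theory of $3$-manifolds.
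\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Burau's formula \cite{Burau} computes the Alexander polynomial of a closed braid from the reduced Burau matrix. Conway extended it to twisted Alexander polynomials \cite{Conway}. Ben Aribi and Conway then found its counterpart for the $L^2$-Alexander torsion of Li--Zhang and Dubois--Friedl--L\"uck \cite{LZ,DFL}: if $L$ is the closure of $\beta\in B_n$ and $\gamma_L\colon F_n\to G_L$ is the natural map onto the group of $L$, then \cite[Theorem 4.9]{BAC} states that
\begin{equation}
\label{eq:BAC}
T^{(2)}_{L,(1,\ldots,1)}(\id)(t)\cdot\max(1,t)^n
\ \doteq\
{\det}^r_{\NN(G_L)}\left(\Bur_{t,\gamma_L}(\beta)-\Id^{\oplus(n-1)}\right).
\end{equation}
The difficulty lies in comparing the link exterior $M_L$ with the $2$-complex $W_\beta$ of the presentation of $G_L$ that $\beta$ provides. For non-split links, this is done in \cite{BAC} by combining the asphericity of $M_L$, the vanishing of its first $L^2$-Betti number, an asphericity criterion for $2$-complexes and the vanishing of the Whitehead group of $G_L$. For split links, a second argument shows that both sides of \eqref{eq:BAC} are zero. It uses the non-vanishing of the torsion of the irreducible summands of $M_L$ and an $L^2$-Torres formula. Ben Aribi \cite{BA} later adapted this approach to quotients of $G_L$, after strengthening several general formulas for $L^2$-torsions.

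In this note, we deform $M_L$ into $W_\beta$ by explicit collapses and expansions, which are available for every braid (Proposition \ref{prop:deform}). The braid axis survives as a circle in $W_\beta$, of torsion $\max(1,t)^{-n}$. The chain complex of $W_\beta$ relative to this circle consists of a single operator, the one on the right of \eqref{eq:BAC}. Multiplicativity of the torsion then gives \eqref{eq:BAC}, together with its extension to quotients (Theorem \ref{thm:main}). None of the theorems on asphericity, vanishing or non-vanishing listed above is needed, and neither is the Torres formula. Apart from the independence of the torsion from the cell structure, we quote only the basic properties of Hilbert modules collected in Section \ref{sec:L2}.

The geometric ideas have classical sources. The presentation of $G_L$ goes back to Artin \cite[Theorem 2.2]{Birman}, and we write it in the same generators as \cite{BAC}. The homotopy type of a link complement is described through the Artin action in \cite[Proposition 7.1]{BRY}; see \cite{Libgober} for complements of plane curves. Cell structures coming from the mapping torus of a braid appear in \cite{Yanagida}, and our deformation is a cellular form of the genus $n$ Heegaard splitting given by an $n$-bridge position \cite{Moriah}. What we add is the observation that such a model, followed up to simple homotopy and relative to the axis, is all that \eqref{eq:BAC} requires.

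\medbreak
Section \ref{sec:L2} lists the facts about $L^2$-torsion that we use. Section \ref{sec:top} deals with CW-complexes, braids and link exteriors. In Section \ref{sec:results}, we recall the reduced $L^2$-Burau map, construct the deformation and prove the formula.

\section{Determinants and the $L^2$-torsion}
\label{sec:L2}

This section sets up notation for the Fuglede--Kadison determinant (Subsection \ref{sub:det}) and for the torsion of a chain complex (Subsection \ref{sub:chain}). Our reference is \cite{Luck}.

\subsection{The regular determinant}
\label{sub:det}

Let $G$ be a countable group. For $w\in\C[G]$, write $R_w$ for right multiplication by $w$ on $\ell^2(G)$; matrices of such operators act on column vectors. By a \emph{morphism} we mean a bounded operator $f\colon\ell^2(G)^k\to\ell^2(G)^l$ that commutes with the left action of $G$. If $F$ is its spectral density function, its \emph{Fuglede--Kadison determinant} is
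\[
{\det}_{\NN(G)}(f)=\exp\left(\int_{0^+}^\infty\ln(\lambda)\,dF(\lambda)\right)\in[0,\infty).
\]
When $k=l$, the \emph{regular determinant} $\detr(f)$ equals ${\det}_{\NN(G)}(f)$ if $f$ is injective, and $0$ if it is not.

\begin{proposition}[{\cite[Lemma 1.13, Theorem 3.14 (6), Example 3.22]{Luck}}]
\label{prop:det}
An injective morphism $\ell^2(G)^k\to\ell^2(G)^k$ has dense image. If $g\in G$ has infinite order and $c>0$, then $\detr(cR_g-\Id)=\max(1,c)$.
\end{proposition}

\subsection{The torsion of a chain complex}
\label{sub:chain}

All our chain complexes consist of finitely many modules of the form $\ell^2(G)^k$, with morphisms $\partial_p$ as differentials. Such a complex is \emph{weakly acyclic} if the image of each $\partial_{p+1}$ is dense in $\ker\partial_p$. It is \emph{of determinant class} if each ${\det}_{\NN(G)}(\partial_p)$ is positive.

\begin{definition}
The \emph{$L^2$-torsion} of a complex $C_*$ having both properties is $T^{(2)}(C_*)=\prod_p{\det}_{\NN(G)}(\partial_p)^{(-1)^p}$. Every other complex has $T^{(2)}(C_*)=0$.
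\end{definition}

Suppose that $C_*$ consists of a single morphism $f\colon\ell^2(G)^k\to\ell^2(G)^k$, from degree $p$ to degree $p-1$. By Proposition \ref{prop:det}, it is weakly acyclic exactly when $f$ is injective. Hence
\begin{equation}
\label{eq:single}
T^{(2)}(C_*)=
\begin{cases}
\detr(f)^{(-1)^p} & \text{if } \detr(f)\neq0,\\
0 & \text{if } \detr(f)=0.
\end{cases}
\end{equation}

\begin{proposition}[{\cite[Theorems 1.21 and 3.35 (1)]{Luck}}]
\label{prop:sum}
Let $0\to C_*\to D_*\to E_*\to0$ be an exact sequence of complexes, given in each degree by the inclusion and the projection of an orthogonal sum $D_p=C_p\oplus E_p$. If two of the three torsions are non-zero, then so is the third, and $T^{(2)}(D_*)=T^{(2)}(C_*)\,T^{(2)}(E_*)$.
\end{proposition}

\section{Topological background}
\label{sec:top}

We now recall the $L^2$-Alexander torsion of a CW-pair (Subsection \ref{sub:pairs}). We then fix a cell structure on the disk with holes (Subsection \ref{sub:disk}) and describe the exterior of a closed braid (Subsection \ref{sub:exterior}).

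\subsection{$L^2$-Alexander torsion of CW-pairs}
\label{sub:pairs}

Let $X$ be a finite connected CW-complex with fundamental group $\pi$. Fix homomorphisms $\phi\colon\pi\to\Z$ and $\gamma\colon\pi\to G$ such that $\phi$ factors through $\gamma$. For $t>0$, the ring homomorphism
\[
\kappa_{t,\gamma}\colon\Z[\pi]\to\R[G],\qquad g\mapsto t^{\phi(g)}\gamma(g),
\]
makes $\ell^2(G)$ a right $\Z[\pi]$-module. Let $Y$ be a subcomplex of $X$, let $\widetilde Y$ be its preimage in the universal cover $\widetilde X$, and choose an oriented lift of each cell of $X$. Applying $\ell^2(G)\otimes_{\Z[\pi]}-$ to
\[
0\to C_*(\widetilde Y)\to C_*(\widetilde X)\to C_*(\widetilde X,\widetilde Y)\to0
\]
yields a sequence as in Proposition \ref{prop:sum}. We denote its three torsions, which are functions of $t$, by $T(Y)$, $T(X)$ and $T(X,Y)$.

\begin{definition}
The \emph{$L^2$-Alexander torsion} $T^{(2)}(X,\phi,\gamma)$ of \cite{DFL} is the function $T(X)$.
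\end{definition}

A change of lifts multiplies each of these functions by some $t^m$, where $m\in\Z$ does not depend on $t$. The symbol $\doteq$ denotes equality for all $t>0$ up to such a factor.

\begin{lemma}
\label{lem:pair}
If one of $T(Y)$ and $T(X,Y)$ vanishes nowhere, then $T(X)\doteq T(Y)\,T(X,Y)$.
\end{lemma}

\begin{proof}
Fix $t$. If $T(X)$ and the other factor both vanish at $t$, the equation reads $0=0$. Otherwise two of the three torsions are non-zero, and Proposition \ref{prop:sum} applies.
\end{proof}

An \emph{elementary collapse} from $X$ to $Y$ removes a cell together with a free face of it, and the inverse move is an \emph{elementary expansion}. For such a pair, the relative complex consists of one morphism $\pm t^{\phi(g)}R_{\gamma(g)}$, with $g\in\pi$. Since $R_{\gamma(g)}$ is unitary, $T(X,Y)(t)=t^{\pm\phi(g)}$, and Lemma \ref{lem:pair} gives $T(X)\doteq T(Y)$. This is the usual proof that the torsion, zero values included, is invariant under simple homotopy equivalence (compare \cite[Section 3]{BA}). Subdivisions \cite[\S25]{Cohen}, and indeed all homeomorphisms of finite CW-complexes \cite{Chapman}, are simple homotopy equivalences. The torsion of a link exterior is therefore defined using any cell structure.

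\subsection{The disk with holes}
\label{sub:disk}

Let $D^2\subset\C$ be the unit disk and let $z$ be its top point. The disks, arcs and homeomorphisms below are piecewise linear for a fixed triangulation of $D^2$. Remove small open disks around $n\geq 1$ points $p_1<\dots<p_n$ of $(-1,1)$, and call the resulting compact surface $\Sigma$. Let $b_j$ be the counterclockwise boundary of the $j$-th hole. Let $a_j$ be an arc descending from $z$ to a point $z_j\in b_j$, these arcs meeting only at $z$. The loops $x_j=a_jb_ja_j^{-1}$ are the standard generators of $F_n=\pi_1(\Sigma,z)$.

The products $g_j=x_1\cdots x_j$ also form a basis of $F_n$. Represent $g_j$ by a simple loop at $z$ that surrounds the first $j$ holes and their arcs. We choose these nested loops to meet one another, and the arcs, only at $z$, and we take $g_n=\partial D^2$. Their union
\[
\Gamma=g_1\cup\dots\cup g_n
\]
is a wedge of $n$ circles. The part of $\Sigma$ between $g_{j-1}$ and $g_j$, cut along $a_j$, is a $2$-cell $f_j$ with boundary $g_{j-1}a_jb_ja_j^{-1}g_j^{-1}$, where $g_0$ is the constant loop. This defines a cell structure $K$ on $\Sigma$, with vertices $z,z_j$, edges $a_j,b_j,g_j$ and faces $f_j$. It collapses onto $\Gamma$ as follows:
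\begin{equation}
\label{eq:collapse}
\text{for each $j$, remove $f_j$ with its free face $b_j$, then $a_j$ with its free face $z_j$.}
\end{equation}

\subsection{The exterior of a closed braid}
\label{sub:exterior}

A braid $\beta\in B_n$ is traced out by the points $(H_s(p_j),s)$, where $(H_s)_{s\in[0,1]}$ is an isotopy of $D^2$ that starts at the identity and fixes $\partial D^2$ pointwise \cite{Birman}. Composing half-twists, we can arrange that $H=H_1$ permutes the holes. Then $H$ restricts to a homeomorphism of $\Sigma$, which induces the Artin automorphism $h_\beta$ of $F_n$. Consider the surjection
\[
q\colon D^2\times[0,1]\to S^3\subset\C^2,\qquad
q(x,s)=\left(H_s(x),\ \sqrt{1-|H_s(x)|^2}\;e^{2\pi is}\right).
\]
It sends $\{p_1,\dots,p_n\}\times[0,1]$ onto the closure $L$ of $\beta$, and $\Sigma\times[0,1]$ onto the exterior $M_L$. Reading off its fibres, we see that $M_L$ is the quotient of $\Sigma\times[0,1]$ by
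\begin{equation}
\label{eq:book}
(x,1)\sim(H(x),0)\quad\text{for }x\in\Sigma,\qquad
(y,s)\sim(y,0)\quad\text{for }y\in\partial D^2,\ s\in[0,1].
\end{equation}
We identify $\Sigma$ with $q(\Sigma\times\{0\})$. The circle $A=\partial D^2$ is then the \emph{axis} of the closed braid.

Set $G_L=\pi_1(M_L,z)$ and let $\gamma_L\colon F_n\to G_L$ be induced by the inclusion of $\Sigma$. Let $\phi_L\colon G_L\to\Z$ be the homomorphism sending every meridian $\gamma_L(x_j)$ to $1$. Whenever $\phi_L$ factors through a homomorphism $\psi\colon G_L\to G$, one writes
\[
T^{(2)}_{L,(1,\dots,1)}(\psi)=T^{(2)}(M_L,\phi_L,\psi).
\]

\section{The reduced $L^2$-Burau map and the torsion of a closed braid}
\label{sec:results}

After recalling the reduced $L^2$-Burau map (Subsection \ref{sub:burau}), we deform $M_L$ into a $2$-complex (Subsection \ref{sub:deform}) and compute the torsion of that complex relative to the axis (Subsection \ref{sub:thm}).

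\subsection{The reduced map}
\label{sub:burau}

Fix a lift $\widetilde z$ of $z$ to the universal cover $\widetilde\Gamma$ of $\Gamma$. For $w\in F_n$, let $\widetilde w\in C_1(\widetilde\Gamma)$ be the lift of $w$ that starts at $\widetilde z$. The chains $\widetilde g_1,\dots,\widetilde g_n$ form a basis over $\Z[F_n]$, and the coordinates of $\widetilde w$ are its \emph{Fox derivatives}:
\begin{equation}
\label{eq:fox}
\widetilde w=\sum_{i=1}^n\frac{\partial w}{\partial g_i}\,\widetilde g_i.
\end{equation}
By \eqref{eq:collapse}, $C_1(\widetilde\Gamma)$ is also the first homology of the universal cover of $\Sigma$ relative to the lifts of $z$. The lift of $H$ fixing $\widetilde z$ acts on it by sending $\widetilde g_j$ to the lift of $h_\beta(g_j)$.

Let $\phi\colon F_n\to\Z$ send each $x_j$ to $1$, and suppose that it factors through $\gamma\colon F_n\to G$. The $L^2$-Burau map of \cite{BAC} is the above action with coefficients in $\ell^2(G)$. The reduced map is its upper left block of size $n-1$ in the basis $\widetilde g_1,\dots,\widetilde g_n$. In coordinates, this reads as follows.

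\begin{definition}
The \emph{reduced $L^2$-Burau map} assigns to $\beta$ the operator $\Bur_{t,\gamma}(\beta)$ on $\ell^2(G)^{n-1}$ whose $(i,j)$ entry, for $1\leq i,j\leq n-1$, is right multiplication by $\kappa_{t,\gamma}\left(\partial h_\beta(g_j)/\partial g_i\right)$.
\end{definition}

\subsection{A two-dimensional model of the exterior}
\label{sub:deform}

Let $W_\beta$ be obtained from $\Gamma$ by attaching $2$-cells $c_1,\dots,c_{n-1}$ along the edge loops $r_j=h_\beta(g_j)\,g_j^{-1}$, written as words in $g_1,\dots,g_n$.

\begin{proposition}
\label{prop:deform}
For every $\beta\in B_n$ with closure $L$, there is a simple homotopy equivalence $M_L\to W_\beta$ which is the identity on $\Gamma$.
\end{proposition}

\begin{proof}
Choose a triangulation $K'$ of $\Sigma$ that subdivides both $K$ and $H(K)$. For each open cell $e$ of $K$ other than $z$ and $g_n$, put $\widehat e=q(e\times(0,1))$. By \eqref{eq:book}, the $\widehat e$ are open cells which partition $M_L\setminus\Sigma$. The two ends of $\widehat e$ are $e$ and $H(e)$, and both lie in the $(\dim e)$-skeleton of $K'$. Its sides are the cells over the faces of $e$, except that the sides over $A$ are flattened onto $A$. So $K'$ and the $\widehat e$ form a cell structure on $M_L$. We modify it in three steps, none of which moves $\Gamma$.

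First, perform the collapses \eqref{eq:collapse} one dimension higher: remove $\widehat f_j$ with its free face $\widehat b_j$, then $\widehat a_j$ with its free face $\widehat z_j$. This leaves
\[
\Sigma\cup\widehat g_1\cup\dots\cup\widehat g_{n-1}.
\]
Since $q$ is constant on $\{z\}\times[0,1]$, the $2$-cell $\widehat g_j$ is attached along the loop $H(g_j)\,g_j^{-1}$.

Second, this loop is homotopic to $r_j$ in $\Sigma$, by the definition of $h_\beta$. Attach $c_j$ along $r_j$. Then attach a $3$-cell $D^2\times[0,1]$, sending its two ends to $\widehat g_j$ and $c_j$, and its side into $\Sigma$ by the homotopy. Both $c_j$ and $\widehat g_j$ are free faces of this $3$-cell. We have thus made an elementary expansion, and we can collapse the $3$-cell together with $\widehat g_j$. (This is Whitehead's move for changing an attaching map; see \cite[\S7]{Cohen}.) Doing so for each $j$ leaves
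\[
\Sigma\cup c_1\cup\dots\cup c_{n-1}.
\]

Third, the $c_j$ are attached to $\Gamma$ alone. We may therefore pass from the subdivision $K'$ back to $K$ and perform the collapses \eqref{eq:collapse} themselves. What remains is $W_\beta$.
\end{proof}

In particular, $G_L=\pi_1(W_\beta,z)=\langle g_1,\dots,g_n\mid r_1,\dots,r_{n-1}\rangle$, and $\gamma_L$ is the quotient map of this presentation, as in \cite{BAC}.

\subsection{The torsion relative to the axis}
\label{sub:thm}

We can now prove the main result. The case $\psi=\id$ is formula \eqref{eq:BAC} of Ben Aribi and Conway, and the extension to quotients of $G_L$ is due to Ben Aribi \cite{BA}.

\begin{theorem}
\label{thm:main}
Let $L$ be the closure of a braid $\beta\in B_n$, and let $\psi\colon G_L\to G$ be a homomorphism through which $\phi_L$ factors. Then, as functions of $t>0$,
\[
T^{(2)}_{L,(1,\ldots,1)}(\psi)(t)\cdot\max(1,t)^n
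\ \doteq\
\detr\left(\Bur_{t,\psi\circ\gamma_L}(\beta)-\Id^{\oplus(n-1)}\right).
\]
\end{theorem}

\begin{proof}
Put $\gamma=\psi\circ\gamma_L$. Fix a lift $\widetilde z$ of $z$ to the universal cover of $W_\beta$. Lift the cells so that each $\widetilde g_i$, and the boundary loop of each $\widetilde c_j$, starts at $\widetilde z$.

The axis $A\subset W_\beta$ has the two cells $z$ and $g_n$, and $\partial\widetilde g_n=(\gamma_L(g_n)-1)\,\widetilde z$. Its complex is therefore the single morphism $t^nR_{\gamma(g_n)}-\Id$, from degree $1$ to degree $0$. The element $\gamma(g_n)$ has infinite order, because $\phi$ factors through $\gamma$ and $\phi(g_n)=n\neq0$. By Proposition \ref{prop:det} and \eqref{eq:single},
\[
T(A)(t)=\max(1,t)^{-n}.
\]

The cells outside $A$ are $g_1,\dots,g_{n-1}$ and $c_1,\dots,c_{n-1}$. The boundary of $\widetilde c_j$ follows the lift of $h_\beta(g_j)$ and returns to $\widetilde z$ backwards along $\widetilde g_j$. Hence \eqref{eq:fox} gives
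\[
\partial\widetilde c_j=\sum_{i=1}^n\gamma_L\left(\frac{\partial h_\beta(g_j)}{\partial g_i}\right)\widetilde g_i-\widetilde g_j.
\]
Relative to $A$, the term with $i=n$ disappears. So the complex of $(W_\beta,A)$ is the single morphism $\Bur_{t,\gamma}(\beta)-\Id^{\oplus(n-1)}$, from degree $2$ to degree $1$. By \eqref{eq:single},
\[
T(W_\beta,A)(t)=\detr\left(\Bur_{t,\gamma}(\beta)-\Id^{\oplus(n-1)}\right),
\]
whether or not this number is zero.

As $T(A)$ vanishes nowhere, Proposition \ref{prop:deform} and Lemma \ref{lem:pair} yield
\[
T(M_L)\doteq T(W_\beta)\doteq T(A)\,T(W_\beta,A),
\]
which is the stated formula.
\end{proof}

\begin{example}
For $\beta=\sigma_1^{2m}\in B_2$, one has $h_\beta(g_1)=g_2^mg_1g_2^{-m}$. The relative complex is then the morphism $t^{2m}R_{\gamma(g_2^m)}-\Id$. If $m\geq1$, we obtain the torsion $\max(1,t)^{2m-2}$ of the $(2,2m)$ torus link. If $m=0$, the link is split, $W_\beta$ is homotopy equivalent to $S^1\vee S^1\vee S^2$, and the morphism and the torsion are both zero.
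\end{example}

\begin{remark}
The particular choice of $\phi_L$ mattered only in the computation of $T(A)$. Replace $\phi_L$ by any homomorphism $\phi'\colon G_L\to\Z$ that factors through $\psi$, and use $\phi'\circ\gamma_L$ to define the Burau map. If $\psi(\gamma_L(g_n))$ has infinite order, the same proof gives Theorem \ref{thm:main} with $\max(1,t)^n$ replaced by $\max\left(1,t^{\phi'(\gamma_L(g_n))}\right)$.
\end{remark}

\begin{remark}
Our argument does not decide when the two sides of \eqref{eq:BAC} vanish. That they are non-zero for non-split links is a deeper fact. It is still needed for the application in \cite{BAC} to braids in the kernel of the Burau representation, but the formula itself does not depend on it.
\end{remark}

\end{document}
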